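\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\kbar}{\overline{k}}

\begin{document}
\pagestyle{plain}
\title{The arithmetic count of lines meeting codimension two subspaces, by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Srinivasan and Wickelgren that, for $n$ odd, the lines meeting $2n-2$ general codimension two subspaces of $\bbP^n_k$ add up to a multiple of the hyperbolic class when counted in the Grothendieck--Witt group of the field $k$. In characteristic zero, the lines decompose the middle exterior power of $k^{2n-2}$ into orthogonal summands, and the count follows by Witt cancellation. Lifting gives all other fields. No Euler number, duality theorem, or invariance of the count in families is used.
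\end{abstract}
\maketitle

\section{Introduction}

Schubert showed that the number of complex lines meeting $2n-2$ general codimension two subspaces of $\bbP^n$ is the Catalan number $\frac{(2n-2)!}{n!(n-1)!}$. For $n=3$ this is the problem of four lines $L_1,\ldots,L_4$. If they are pairwise disjoint, the lines meeting the first three form one ruling of a smooth quadric, and the two solutions are the members of that ruling through the points where $L_4$ meets the quadric \cite[3.4.1]{EH}. Srinivasan and Wickelgren \cite[Theorems 1 and 2]{SW} refined these counts to identities between bilinear forms over an arbitrary field $k$. The purpose of this paper is to prove their two theorems directly.

Write $\GW(k)$ for the Grothendieck group of non-degenerate symmetric bilinear forms over $k$, write $\langle c\rangle$ for the form $(a,b)\mapsto cab$ on $k$, and put $h=\langle1\rangle+\langle-1\rangle$. For a finite separable extension $E/k$ and $c\in E^*$, the form $(a,b)\mapsto\Tr_{E/k}(cab)$ on $E$ is denoted $\Tr_{E/k}\langle c\rangle$. Sums over lines $L$ run over closed points of the Grassmannian, and $k(L)$ is the residue field.

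A line $L$ meeting four disjoint lines $L_m$ carries two cross-ratios in $k(L)$. The first, $\lambda_L$, is that of the four points $L\cap L_m$. The second, $\mu_L$, is that of the four planes $\Span(L,L_m)$ in the pencil of planes through $L$.

\begin{tm}[Srinivasan--Wickelgren]\label{four}
Let $L_1,\ldots,L_4$ be pairwise disjoint lines in $\bbP^3_k$, defined over $k$, such that $L_4$ meets the quadric through $L_1,L_2,L_3$ in exactly two points over $\kbar$. Then
\[
\sum_{L\text{ meeting every }L_m}\Tr_{k(L)/k}\langle\lambda_L-\mu_L\rangle=h .
\]
\end{tm}

Characteristic $2$, which is excluded in \cite[Theorem 1]{SW}, is allowed here.

For the general statement, let $n\geq3$ be odd and put $d=n-1$ and $V=k^{d+2}$. Let $\pi_1,\ldots,\pi_{2d}$ be codimension two subspaces of $\bbP^n_k$, with $\pi_m$ cut out by linear forms $\alpha_m,\beta_m\in V^*$. The forms $\omega_m=\alpha_m\wedge\beta_m$ are the components of an alternating map
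\[
\omega\colon V\times V\to k^{2d},\qquad \omega_m(x,y)=\alpha_m(x)\beta_m(y)-\alpha_m(y)\beta_m(x).
\]
The line $L$ spanned by $u$ and $v$ meets every $\pi_m$ exactly when $\omega(u,v)=0$. In that case, extend $u,v$ to a basis $u,v,e_1,\ldots,e_d$ of $V\otimes k(L)$. The \emph{index} of $L$ is
\begin{equation}\label{index}
i(L)=\det\bigl(\omega(u,e_1),\ldots,\omega(u,e_d),\ \omega(v,e_1),\ldots,\omega(v,e_d)\bigr).
\end{equation}
We check in Section~\ref{setup} that it is well defined up to squares and is the index of \cite{SW}.

\begin{tm}[Srinivasan--Wickelgren]\label{main}
Let $k$ be any field and let $n\geq3$ be odd. Suppose that $i(L)\neq0$ for every line $L$ meeting $\pi_1,\ldots,\pi_{2n-2}$, as is the case when the $\pi_m$ are general. Then these lines are finite in number, each $k(L)/k$ is separable, and
\[
\sum_{L\text{ meeting every }\pi_m}\Tr_{k(L)/k}\langle i(L)\rangle=\frac12\,\frac{(2n-2)!}{n!\,(n-1)!}\;h .
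\]
\end{tm}

The idea of the proof is that Schubert's number is $\binom{2d}{d}/(d+1)$, and that $\binom{2d}{d}$ is the rank of a visibly hyperbolic form, the wedge product on $\bigwedge^dk^{2d}$. To each solution line we attach $d+1$ vectors of this space. Their Gram matrix is $i(L)$ times a fixed matrix, and vectors from different lines are orthogonal. In characteristic zero they therefore form a basis, and cancelling hyperbolic planes leaves the theorem.

The proof in \cite{SW} identifies the sum with the Euler number of Kass and Wickelgren \cite{KW}. It shows that this number is independent of the section, and then evaluates it by a residue argument in Milnor--Witt $K$-theory over $k(t)$, following Fasel and Levine \cite{Levine}. The most economical earlier route that we know goes through Bachmann and Wickelgren \cite[Theorem 1.1 and Remark 1.2]{BW}. They obtain independence of the section from coherent duality, the spectral sequence of the Koszul complex, and a comparison with the forms of Scheja and Storch. Wendt \cite{Wendt} computes the Euler class in the Chow--Witt ring of the Grassmannian. Brazelton \cite{Brazelton} and Brazelton--Levinson \cite{BL} treat the related Wronski maps by means of $\bbA^1$-degrees. These theories cover many other problems, while our argument is special to Grassmannians of lines. In exchange, it works with one configuration at a time. Besides basic algebraic geometry, it quotes only the three textbook results listed in Section~\ref{quoted}.

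Some of the ingredients have precedents. The determinant in Lemma~\ref{gram}, which vanishes on a pair of distinct solutions and gives the Jacobian on a repeated one, is a variant of the B\'ezoutian \cite{SS,BMP}. Similar orthogonality relations occur in multiparameter eigenvalue problems \cite{Atkinson}. Agostini and Kummer \cite[Theorem B]{AK} also read enriched degrees off an explicit symmetric matrix, which they obtain from a symmetric Ulrich sheaf of rank one. The exchange of cross-ratios in Lemma~\ref{swap} was found in \cite[Section 5]{SW} by a computation in coordinates. We do not know an earlier source for the decomposition in Proposition~\ref{decomposition}.

\subsection{Outline}
Section~\ref{setup} fixes notation and writes the sum in Theorem~\ref{main} as a single trace form. Section~\ref{exterior} is the heart of the paper and shows that this form is hyperbolic in characteristic zero. Section~\ref{lifting} passes to positive characteristic. Section~\ref{crossratio}, which is independent of these, compares the cross-ratios. In Section~\ref{proofs} we deduce the two theorems and give an example.

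\section{Bilinear forms, indices, and trace forms}\label{setup}

\subsection{Preliminaries}\label{quoted}
We quote the following results.
\begin{enumerate}
\item[(S)] In characteristic zero, $\Gr(2,d+2)$ has degree $\frac1{d+1}\binom{2d}{d}$ in its Pl\"ucker embedding (Schubert; see \cite[Proposition 4.12]{EH}).
\item[(W)] For non-degenerate symmetric bilinear forms over a field of characteristic not $2$, if $b\perp b_1\cong b\perp b_2$ then $b_1\cong b_2$ (Witt; see \cite[I.4.2]{Lam}).
\item[(C)] Every field of positive characteristic is the residue field of a complete discrete valuation ring of characteristic zero (Cohen; see \cite[\S29]{Matsumura}).
\end{enumerate}

A \emph{Lagrangian} of a non-degenerate symmetric bilinear form is a subspace of half the dimension on which the form vanishes identically. The form is \emph{hyperbolic} if the space is the direct sum of two Lagrangians. Equivalently, it is an orthogonal sum of copies of $M_0$, where $M_a=\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$. The next lemma is well known (compare \cite[I.6]{MH}); we give a proof that includes characteristic $2$.

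\begin{lm}\label{lagrangian}
A non-degenerate symmetric bilinear form $b$ of rank $2m$ which has a Lagrangian $N$ has class $mh$ in $\GW(k)$.
\end{lm}

\begin{proof}
Choose $x\in N$ and $y$ with $b(x,y)=1$. They span a plane $M_a$, whose orthogonal complement has the Lagrangian $N\cap y^\perp$. By induction it suffices to treat $M_a$. For $a\neq0$, let $x,y,z$ be the standard basis of $M_a\perp\langle-a\rangle$. The basis $x,\ y+z,\ z+ax$ identifies this form with $M_0\perp\langle-a\rangle$, so all the $M_a$ have the same class. Finally, the basis $y,\ x-y$ identifies $M_1$ with $\langle1\rangle\perp\langle-1\rangle$.
\end{proof}

\subsection{The trace form of an alternating map}
From now on $d=2r\geq2$ is even and $\omega\colon V\times V\to k^{2d}$ is any alternating bilinear map. Its components are linear forms in the Pl\"ucker coordinates. They cut out a closed subscheme $Z$ of the $2d$-dimensional variety $\Gr(2,V)$. A \emph{solution} over an extension $F$ of $k$ is an $F$-point of $Z$, that is, a line $L=\bbP W$ with $W\subset V\otimes F$ and $\omega(W,W)=0$. A \emph{frame} of $L$ is a basis $u,v,e_1,\ldots,e_d$ of $V\otimes F$ with $u,v\in W$. Given a frame, define $i(L)$ by \eqref{index}.

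Thus $i(L)$ is the determinant of the map $W\otimes(V_F/W)\to F^{2d}$ induced by $\omega$. Changing the bases of $W$ and $V_F/W$ by $g$ and $g'$ multiplies it by $(\det g)^d(\det g')^2$, which is a square. In the affine chart centered at $L$, the equations of $Z$ are the components of
\[
\omega\Bigl(u+\sum_jx_je_j,\ v+\sum_jy_je_j\Bigr)=\sum_jy_j\,\omega(u,e_j)-\sum_jx_j\,\omega(v,e_j)+(\text{quadratic terms}),
\]
so $i(L)$ is, up to sign, their Jacobian determinant at $L$.

\begin{df}
The map $\omega$ is \emph{transverse} if $i(L)\neq0$ at every closed point $L$ of $Z$. By the Jacobian criterion, this is equivalent to $Z$ being \'etale over $k$.
\end{df}

Suppose that $\omega$ is transverse. Since $Z$ is \'etale and of finite type, $Z=\Spec A$, where $A=\prod_Lk(L)$ is a finite product of finite separable extensions of $k$. Choose a frame of each $L$ over $k(L)$ and put $\iota=(i(L))_L\in A^*$. The \emph{trace form} of $\omega$ is
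\[
T\colon A\times A\to k,\qquad T(a,b)=\Tr_{A/k}(\iota ab).
\]
It is non-degenerate, and its class in $\GW(k)$ is $\sum_L\Tr_{k(L)/k}\langle i(L)\rangle$.

\subsection{Configurations of codimension two subspaces}
Let $\omega_m=\alpha_m\wedge\beta_m$ as in the introduction, and let $L=\bbP W$ be a solution. The restrictions of $\alpha_m$ and $\beta_m$ to $W$ are dependent. A substitution of determinant $1$ in the pair $(\alpha_m,\beta_m)$, which does not alter $\omega_m$, therefore makes $\beta_m$ vanish on $W$. Then $\alpha_m|_W$ is an equation for $L\cap\pi_m$, and $\beta_m$ is an equation for a hyperplane containing $L$ and $\pi_m$. The $m$th row of \eqref{index} consists of the products $\alpha_m(u)\beta_m(e_j)$ and $\alpha_m(v)\beta_m(e_j)$. Up to a sign common to all $2d$ rows, these are the products of normalized coordinates whose determinant defines the index in \cite[Section 3]{SW}. So the two definitions agree.

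The following lemma serves only to justify the word ``general'' in Theorem~\ref{main}.

\begin{lm}\label{general}
The configurations $(\pi_1,\ldots,\pi_{2d})$ for which $\omega$ is transverse form a dense open subset of $X=\Gr(d,V)^{2d}$.
\end{lm}

\begin{proof}
Let $I\subset\Gr(2,V)\times X$ be the locus where $L$ meets every $\pi_m$. The subspaces meeting a fixed line form an irreducible divisor in $\Gr(d,V)$. Hence $I$ is a bundle over $\Gr(2,V)$ with irreducible fibers of codimension $2d$ in $X$, and so $I$ is irreducible of dimension $\dim X$. The closed condition $i(L)=0$ does not hold on all of $I$: in the basis dual to a frame, the forms $\omega_j=u^*\wedge e_j^*$ and $\omega_{d+j}=v^*\wedge e_j^*$ give $i(L)=1$. It therefore defines a projective variety of dimension less than $\dim X$. The image of this variety in $X$ is the set of non-transverse configurations.
\end{proof}

\section{A decomposition of the middle exterior power}\label{exterior}

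Let $\Lambda=\bigwedge^dk^{2d}$, and let
\[
B(\xi,\eta)=\xi\wedge\eta\ \in\ \textstyle\bigwedge^{2d}k^{2d}=k .
\]
The form $B$ is symmetric because $d$ is even. Two standard basis vectors of $\Lambda$ pair to $\pm1$ if their index sets are complementary, and to $0$ otherwise. So $B$ is hyperbolic, of rank $\binom{2d}{d}$.

Let $L=\bbP W$ be a framed solution over $F$. For $x\in W$ put
\[
P_L(x)=\omega(x,e_1)\wedge\cdots\wedge\omega(x,e_d)\ \in\ \Lambda\otimes F,
\]
and define vectors $P_{L,0},\ldots,P_{L,d}$ by the polynomial identity $P_L(u+sv)=\sum_js^jP_{L,j}$. Let $Q=(Q_{jl})_{0\leq j,l\leq d}$ be the symmetric integer matrix defined by $(t-s)^d=\sum_{j,l}Q_{jl}s^jt^l$. It is antidiagonal, with $Q_{j,d-j}=(-1)^j\binom dj$.

\begin{lm}\label{gram}
Let $L\neq L'$ be framed solutions over $\kbar$. Then for all $j$ and $l$,
\[
B(P_{L,j},P_{L,l})=Q_{jl}\,i(L)\qquad\text{and}\qquad B(P_{L,j},P_{L',l})=0 .
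\]
\end{lm}

\begin{proof}
Let $G$ and $H$ be the $2d\times d$ matrices with columns $\omega(u,e_j)$ and $\omega(v,e_j)$ respectively. Column operations give
\[
B\bigl(P_L(u+sv),P_L(u+tv)\bigr)=\det(G+sH\mid G+tH)=(t-s)^d\det(G\mid H).
\]
Since $\det(G\mid H)=i(L)$, comparing coefficients proves the first formula.

For the second, write $L=\bbP W$ and $L'=\bbP W'$, and take $x\in W\setminus W'$ and $y\in W'\setminus W$. The linear map $\omega(x,-)$ factors through $V_{\kbar}/W$, and $P_L(x)$ is the image of a generator of $\bigwedge^d(V_{\kbar}/W)$. Since $y$ can be taken as the first vector of a basis of $V_{\kbar}/W$, we have
\[
P_L(x)=\omega(x,y)\wedge\xi,\qquad\text{and symmetrically}\qquad P_{L'}(y)=\omega(y,x)\wedge\eta,
\]
for some $\xi$ and $\eta$. But $\omega(y,x)=-\omega(x,y)$, so $P_L(x)\wedge P_{L'}(y)=0$. As $L$ and $L'$ share at most one point, the polynomial $B\bigl(P_L(u+sv),P_{L'}(u'+tv')\bigr)$ vanishes once we exclude at most one value of $s$ and at most one value of $t$. Since $\kbar$ is infinite, all of its coefficients are zero.
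\end{proof}

\begin{pr}\label{decomposition}
If $k$ has characteristic zero and $\omega$ is transverse, then $Q\otimes T\cong B$.
\end{pr}

\begin{proof}
The $k$-algebra maps $\sigma\colon A\to\kbar$ correspond bijectively to the solutions $L_\sigma$ over $\kbar$, and $\Tr_{A/k}=\sum_\sigma\sigma$. Give $L_\sigma$ the image under $\sigma$ of the chosen frame, so that $i(L_\sigma)=\sigma(\iota)$. Put $P_j=(P_{L,j})_L\in\Lambda\otimes A$, and define $k$-linear maps $\Phi_j\colon A\to\Lambda$ by
\[
\Phi_j(a)=(1\otimes\Tr_{A/k})(aP_j)=\sum_\sigma\sigma(a)\,P_{L_\sigma,j}.
\]
By Lemma~\ref{gram},
\[
B\bigl(\Phi_j(a),\Phi_l(b)\bigr)=\sum_\sigma\sigma(a)\sigma(b)\,Q_{jl}\,\sigma(\iota)=Q_{jl}\,T(a,b).
\]
In other words, the map $\Phi\colon A^{d+1}\to\Lambda$ sending $(a_0,\ldots,a_d)$ to $\sum_j\Phi_j(a_j)$ pulls $B$ back to $Q\otimes T$. The latter is non-degenerate in characteristic zero, so $\Phi$ is injective. Now $Z$ is a transverse intersection of $\Gr(2,V)$ with $2d$ hyperplanes, so (S) gives
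\begin{equation}\label{rank}
\dim_kA=\frac1{d+1}\binom{2d}{d}.
\end{equation}
Hence $A^{d+1}$ and $\Lambda$ have the same dimension, and $\Phi$ is bijective.
\end{proof}

\begin{co}\label{charzero}
If $k$ has characteristic zero and $\omega$ is transverse, then $T$ is hyperbolic.
\end{co}

\begin{proof}
Consider the form $Q\otimes T$ on $A^{d+1}$, and recall that $d=2r$. Because $Q$ is antidiagonal, the copies of $A$ with $j<r$ and those with $j>r$ are complementary Lagrangians in the orthogonal complement of the middle copy. On the middle copy the form is $cT$, where $c=(-1)^r\binom{2r}{r}\neq0$. So the hyperbolic form $B$ is the orthogonal sum of $cT$ and a hyperbolic form. By (W), $cT$ is hyperbolic, and therefore so is $T$.
\end{proof}

\section{The trace form in positive characteristic}\label{lifting}

In small characteristic the matrix $Q$ can be singular. We obtain a Lagrangian instead by reducing one from characteristic zero.

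\begin{pr}\label{anyfield}
Over any field $k$, the trace form of a transverse $\omega$ has rank $\frac1{d+1}\binom{2d}{d}$ and has a Lagrangian.
\end{pr}

\begin{proof}
In characteristic zero this is \eqref{rank} and Corollary~\ref{charzero}. Otherwise, use (C) to choose a complete discrete valuation ring $R$ with residue field $k$ and fraction field $K$ of characteristic zero. Lift the coefficients of $\omega$ to get an alternating map $\tilde\omega$ over $R$, with zero scheme $\tilde Z\subset\Gr(2,d+2)_R$.

In each standard chart $\bbA^{2d}_R$, the scheme $\tilde Z$ is defined by $2d$ equations whose Jacobian determinant is nonzero at the points of the closed fiber $Z$. So $\tilde Z$ is \'etale over $R$ at those points. Since $\tilde Z$ is proper over $R$, each of its nonempty closed subsets meets $Z$, and hence the non-\'etale locus is empty. Being proper and \'etale, $\tilde Z$ is finite and flat over $R$. Thus $\tilde Z=\Spec\tilde A$, where $\tilde A$ is a free $R$-module of finite rank with $\tilde A\otimes_Rk=A$. As $R$ is complete, $\tilde A$ is a product of local rings, one for each $L$.

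Over each of these local rings, lift the vectors $u,v$ of the frame of $L$ to sections of the tautological subbundle, and lift the $e_j$ arbitrarily. By Nakayama's lemma the result is again a frame. Formula \eqref{index} then gives a unit $\tilde\iota\in\tilde A$ lifting $\iota$. The form
\[
\tilde T(a,b)=\Tr_{\tilde A/R}(\tilde\iota ab)
\]
reduces to $T$ over $k$, and over $K$ it is the trace form of the transverse map $\tilde\omega_K$. By the case of characteristic zero, $\tilde A$ has the asserted rank and $\tilde T_K$ has a Lagrangian $N\subset\tilde A\otimes_RK$. The quotient $\tilde A/(N\cap\tilde A)$ is torsion-free, so $N\cap\tilde A$ is a direct summand of $\tilde A$ of half the rank. Since $\tilde T$ vanishes on this summand, its reduction is a Lagrangian of $T$.
\end{proof}

\section{The cross-ratios of the two lines}\label{crossratio}

\begin{lm}\label{swap}
In the situation of Theorem~\ref{four}, let $L$ and $L'$ be the two lines over $\kbar$ meeting every $L_m$. Then $\mu_L=\lambda_{L'}$, $\mu_{L'}=\lambda_L$, and $\lambda_L\neq\lambda_{L'}$.
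\end{lm}

\begin{proof}
The cross-ratios are defined, because disjoint lines share neither a point nor a plane. The lines $L$ and $L'$ belong to the same ruling of a smooth quadric, so they are disjoint. Intersection with $L'$ is therefore a projective isomorphism from the pencil of planes through $L$ onto $L'$. It sends $\Span(L,L_m)$ to $L'\cap L_m$, so $\mu_L=\lambda_{L'}$. By symmetry $\mu_{L'}=\lambda_L$.

Write $L=\bbP W$ and $L'=\bbP W'$, and let $w_m\in W$ represent $L\cap L_m$. If $\lambda_L=\lambda_{L'}$, there is a linear isomorphism $g\colon W\to W'$ such that $gw_m$ represents $L'\cap L_m$ for all $m$. For every $t\in\kbar$, the line $\bbP\{w+t\,gw: w\in W\}$ then meets $L_m$ at the point $[w_m+t\,gw_m]$. This gives infinitely many lines meeting all four, a contradiction.
\end{proof}

\section{Proofs of the main theorems and an example}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{four}]
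The intersection of $L_4$ with the quadric has degree $2$ and two geometric points, so it is \'etale over $k$. Each solution line has the same field of definition as its point on $L_4$. Hence $A=\prod_Lk(L)$ is an \'etale $k$-algebra of dimension $2$. Let $\delta=(\lambda_L-\mu_L)_L\in A$. By Lemma~\ref{swap}, the two images of $\delta$ in $\kbar$ are nonzero and are negatives of each other. So $\delta$ is a unit of trace zero. The form $\Tr_{A/k}(\delta ab)$ is therefore non-degenerate, with Lagrangian $k\cdot1$. Its class is $h$ by Lemma~\ref{lagrangian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypothesis says that $\omega$ is transverse, which holds for general $\pi_m$ by Lemma~\ref{general}. We saw in Section~\ref{setup} that finiteness and separability follow, and that the sum is the class of $T$. By Proposition~\ref{anyfield}, $T$ has a Lagrangian and has rank $\frac1{d+1}\binom{2d}{d}=\frac{(2n-2)!}{n!(n-1)!}$. Lemma~\ref{lagrangian} completes the proof.
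\end{proof}

\begin{rmk}
Proposition~\ref{anyfield} does not require the components of $\omega$ to be decomposable. In particular, it applies when the Galois group permutes the $\pi_m$, which is the setting of the appendix to \cite{SW}. Such a configuration is cut out by two linear forms $\alpha,\beta$ with coefficients in an \'etale $k$-algebra $E$ of degree $2d$, and one takes $\omega=\alpha\wedge\beta\colon V\times V\to E\cong k^{2d}$.
\end{rmk}

\subsection{Example}
Let $f_1,\ldots,f_4$ be a basis of $k^4$ with dual basis $\phi_1,\ldots,\phi_4$, and let $a,b\in k\setminus\{0,1\}$ be distinct. Consider the four lines given by
\[
\omega=\bigl(\phi_1\wedge\phi_3,\ \ \phi_2\wedge\phi_4,\ \ (\phi_1+\phi_2)\wedge(\phi_3+\phi_4),\ \ (\phi_1+a\phi_2)\wedge(\phi_3+b\phi_4)\bigr).
\]
The two solutions $L$ and $L'$ have frames $(f_1,f_2,f_3,f_4)$ and $(f_3,f_4,f_1,f_2)$. Writing $g_{jl}=\omega(f_j,f_l)$, we have
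\[
g_{13}=(1,0,1,1),\quad g_{14}=(0,0,1,b),\quad g_{23}=(0,0,1,a),\quad g_{24}=(0,1,1,ab),
\]
so $i(L)=a-b$ and $i(L')=b-a$. If the cross-ratio of $(0,\infty,1,z)$ is normalized to be $z$, then $\lambda_L=\mu_{L'}=a$ and $\mu_L=\lambda_{L'}=b$. The six vectors of Section~\ref{exterior} are
\begin{align*}
P_{L,0}&=g_{13}\wedge g_{14}, & P_{L,1}&=g_{13}\wedge g_{24}-g_{14}\wedge g_{23}, & P_{L,2}&=g_{23}\wedge g_{24},\\
P_{L',0}&=g_{13}\wedge g_{23}, & P_{L',1}&=g_{13}\wedge g_{24}+g_{14}\wedge g_{23}, & P_{L',2}&=g_{14}\wedge g_{24}.
\end{align*}
In characteristic not $2$ they form a basis of $\bigwedge^2k^4$, and the two rows are orthogonal. The outer vectors of each row span a hyperbolic plane. The middle vectors give $\langle-2i(L)\rangle\perp\langle-2i(L')\rangle$, which is the third hyperbolic plane of $\bigwedge^2k^4$.

\end{document}
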